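# Rate of decay for the mass ratio of pseudo-holomorphic integral 2-cycles: a proof by length and action

Claude

*Autonomous unpublished manuscript*

**Abstract**: *We give a short proof of Bellettini's theorem that the mass ratio of a pseudo-holomorphic integral 2-cycle in an almost complex manifold decays to the density at a geometric rate, with an exponent that is explicit in terms of the density. An inequality between the length and the action of loops in a sphere, which follows from Parseval's identity, yields one scalar differential inequality, and integrating it proves the theorem. Tangent cones play no role. The universal constant in the exponent improves from $3\pi$ to $1$, and in an appendix to its best value $1/2$.*

*Primary Subject*: 53C38
*Secondary Subjects*: 49Q15, 32Q65

## 1 Introduction

The most basic invariant of a calibrated cycle at a possibly singular point is its *density*. This is the limit as $r\downarrow0$ of the *mass ratio*, the mass in a ball of radius $r$ divided by the volume of a flat disk of that radius. The speed of this convergence is called the *rate of decay*, and the rate is *geometric* if it is a positive power of $r$. A geometric rate forces the dilations of the cycle to converge to a single tangent cone, and for this reason the two questions have usually been studied together. We recall how such a rate has been obtained in dimension two.

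In [12] B. White treats area-minimizing currents. He builds comparison surfaces from Fourier expansions of curves close to the link of a tangent cone, and arrives at an *epiperimetric inequality*.

In [10] D. Pumberger and T. Rivière treat semi-calibrated 2-cycles, which include the pseudo-holomorphic ones. They split spherical slices into closed Lipschitz curves, prove a *Poincaré inequality* on them and conclude by *hole-filling*. Their exponent is not explicit.

In [2] C. Bellettini obtains an explicit exponent for pseudo-holomorphic cycles. His proof starts from the uniqueness of the tangent cone and the *pseudo-algebraic blow up* of [1], which requires a foliation by pseudo-holomorphic disks. The Poincaré inequality and the hole-filling are then carried out on the proper transform of the current.

In [3] C. De Lellis, E. Spadaro and L. Spolaor give a concise argument for all almost minimizing 2-currents. It rests on White's epiperimetric inequality, the classification of two-dimensional minimizing cones and a compactness argument, and its exponent is again not explicit.

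The proof below uses only two textbook facts on currents: slicing, and the decomposition of integral 1-cycles into loops. Its scheme is that of the usual lower area bound for pseudo-holomorphic curves (see [5]). The area in a ball is the action of the boundary, the derivative of the area controls the length of the boundary, and an isoperimetric inequality compares length with action. What we add is the use of an isoperimetric inequality that exploits the fact that the boundary lies on a sphere. In the unit sphere, the difference between the squares of length and action controls the distance of the action from $2\pi\mathbb Z$ (Lemma 3.1). This holds for *every* integral 1-cycle, so we never need to know that a slice is close to the link of a cone. The earlier work behind this inequality is discussed in Remark 3.1.

**Setting and main statement.** Let $(\mathcal M,J)$ be a smooth almost complex manifold of dimension $2n$. A *pseudo-holomorphic integral 2-cycle* is an integer multiplicity rectifiable 2-current $T$, of locally finite mass and with $\partial T=0$, almost all of whose approximate tangent planes have a positively oriented basis of the form $(v,Jv)$. A smooth Riemannian metric $g$ is *compatible* with $J$ if $g(J\cdot,J\cdot)=g$. The form $g(J\cdot,\cdot)$ need not be closed. We write $M_g$ for the mass and $B_r(x_0)$ for the open geodesic ball.

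**Theorem 1.1.** *Let $T$ be a pseudo-holomorphic integral 2-cycle in $(\mathcal M,J)$, let $x_0\in\operatorname{spt}T$, and let $g$ be a compatible metric near $x_0$. The density $\nu=\nu(x_0)$ of $T$ at $x_0$ exists and is a positive integer. For every $\varepsilon>0$ and every $K>0$ there is $\tilde r\in(0,1)$ such that, for all $0<r<\tilde r$,*

$$\frac{M_g(T\llcorner B_r(x_0))}{\pi r^2}-\nu\le Kr^\gamma,\qquad \gamma=\frac1{(1+\varepsilon)\nu}.\tag{1}$$

This contains Theorem 1.1 of [2], where the exponent is $\frac1{C(1+\varepsilon)\nu}$ with $C=3\pi$. The refined exponent $\log_2\big(1+\frac1{3\pi(1+\varepsilon)\nu}\big)$ given there is also smaller than $\gamma$. Sections 2 and 3 contain the whole proof. The appendix, which the proof does not use, shows that the best universal constant is $C=1/2$.

## 2 Preliminaries.

Take normal coordinates at $x_0$ associated with a unitary frame. Then $x_0=0\in\mathbb C^n$, and small geodesic balls about $x_0$ are Euclidean balls $B_r$. At the origin $g$ is Euclidean and $J$ is multiplication by $i$. From now on the real scalar product $v\cdot w$, the mass $M$, the measure $\|T\|$ and the unit tangent 2-vector $\vec T$ are Euclidean. Define the forms

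$$\omega_0(v,w)=iv\cdot w,\qquad \lambda_z(v)=iz\cdot v,\qquad\text{so that}\quad d\lambda=2\omega_0 .$$

**Replacing mass by symplectic area.** At $\|T\|$-a.e. $z$ we have $\vec T=v\wedge Jv/|v\wedge Jv|$ for some unit vector $v$. Here $Jv=iv+O(|z|)$ and $\omega_0(v,iv)=|v\wedge iv|=1$. Hence there are $c,r_0>0$, with $cr_0\le\frac12$, such that

$$\big|\langle\omega_0,\vec T\rangle-1\big|\le c|z|,\qquad \big||\vec T|_g-1\big|\le c|z|\qquad \|T\|\text{-a.e. in }B_{r_0}.\tag{2}$$

For $0<r<r_0$ set

$$A(r):=(T\llcorner B_r)(\omega_0),\qquad \theta(r):=\frac{A(r)}{\pi r^2}.$$

By (2), and because $0\in\operatorname{spt}T$, the function $A$ is positive and nondecreasing. Also by (2),

$$\frac{M_g(T\llcorner B_r)}{\pi r^2}=(1+O(r))\,\theta(r).\tag{3}$$

*Remark* 2.1. The singular part of the distributional derivative of $A$ is nonnegative. The same is therefore true of $F=f_1A+f_2$ whenever $f_1>0$ and $f_2$ are smooth on $(0,r_0)$. Thus $F(t)-F(s)\ge\int_s^tF'$ for $0<s<t<r_0$, where $F'$ is the a.e. derivative. The monotone function $\sqrt A$ has this property too. These are the only functions whose derivatives we shall integrate.

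**Two standard facts.** We use the following results on integral currents.

*Slicing* ([4] 4.2.1 and 4.3, [11] §28). For a.e. $r$ the current $\Gamma_r:=\partial(T\llcorner B_r)$ is an integral 1-cycle supported in $\partial B_r$, and

$$M(\Gamma_r)\le\frac{d}{dr}\|T\|(B_r).\tag{4}$$

*Decomposition into loops* ([4] 4.2.25). A compactly supported integral 1-cycle $S$ in Euclidean space is the sum of at most countably many currents of integration along closed Lipschitz curves in $\operatorname{spt}S$, whose lengths add up to $M(S)$.

## 3 Proof of the rate of decay.

Let $\phi:\mathbb R\to[0,\frac14]$ be the continuous 1-periodic function with

$$\phi(t)=t(1-t)\qquad\text{for }0\le t\le1 .$$

It is even and vanishes exactly on $\mathbb Z$. It is also subadditive: for $s,t\in[0,1]$, the quantity $\phi(s)+\phi(t)-\phi(s+t)$ equals $2st$ if $s+t\le1$, and $2(1-s)(1-t)$ otherwise.

**Lemma 3.1.** *Let $S$ be an integral 1-cycle supported in the unit sphere of $\mathbb C^n$, with normalized length $\ell=M(S)/2\pi$ and normalized action $a=S(\lambda)/2\pi$. Then*

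$$\ell^2\ge a^2+\phi(a).\tag{5}$$

***proof of Lemma 3.1.*** Consider first a closed Lipschitz curve $\sigma$ in the unit sphere, of length $2\pi\ell$ and with $\int_\sigma\lambda=2\pi a$. Parametrize it on $[0,2\pi]$ with constant speed $\ell$ and write $\sigma(t)=\sum_{k\in\mathbb Z}c_ke^{ikt}$, with $c_k\in\mathbb C^n$. The functions $|\sigma|^2$, $i\sigma\cdot\sigma'$ and $|\sigma'|^2$ have averages $1$, $a$ and $\ell^2$. By Parseval's identity,

$$\sum_k|c_k|^2=1,\qquad\sum_kk|c_k|^2=a,\qquad\sum_kk^2|c_k|^2=\ell^2 .$$

Let $q=\lfloor a\rfloor$. A product of two consecutive integers is nonnegative, so

$$0\le\sum_k(k-q)(k-q-1)|c_k|^2=\ell^2-a^2+(a-q)(a-q-1)=\ell^2-a^2-\phi(a).$$

In general, decompose $S$ into loops with normalized lengths $\ell_j$ and actions $a_j$. Then $\sum\ell_j=\ell$, $\sum a_j=a$ and $|a_j|\le\ell_j$. Since $\phi$ is subadditive and continuous,

$$\phi(a)\le\sum_j\phi(a_j)\le\sum_j(\ell_j-a_j)(\ell_j+a_j)\le(\ell-a)(\ell+a).\qquad\square$$

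*Remark* 3.1. We claim no novelty for the case of a single loop. It also follows, by the Cauchy–Schwarz inequality, from the *isoholonomic inequality* of N. Hörnedal and O. Sönnerborn [6], which concerns a problem introduced by R. Montgomery [9]: a loop in $\mathbb{CP}^{n-1}$ with holonomy angle $\alpha\in[0,2\pi)$ in the Hopf bundle has length at least $\sqrt{\alpha(2\pi-\alpha)}$. The computation above combines Hurwitz's Fourier method [7], applied to the symplectic action as in [8], with the well-known fact that an integer-valued random variable of mean $a$ has variance at least $\phi(a)$. The idea of splitting slices into loops is taken from [12] and [10]. It ties the argument to 2-cycles, whereas [2] relies on a weaker decomposition that exists in all dimensions.

Applied to the slices of $T$, the lemma gives a differential inequality involving $\theta$ alone.

**Lemma 3.2.** *For a.e. $r\in(0,r_0)$,*

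$$\theta+\frac r2\,\theta'=\frac{A'}{2\pi r}\ge(1-cr)\sqrt{\theta^2+\phi(\theta)}.\tag{6}$$

***proof of Lemma 3.2.*** The equality comes from differentiating $A=\pi r^2\theta$. Since $d\lambda=2\omega_0$, we have $\Gamma_r(\lambda)=2A(r)=2\pi r^2\theta(r)$. After dilation to the unit sphere, $\Gamma_r$ therefore has normalized action $\theta(r)$, and Lemma 3.1 gives

$$\frac{M(\Gamma_r)}{2\pi r}\ge\sqrt{\theta^2+\phi(\theta)}.\tag{7}$$

By (2) and (4), $A'(r)\ge(1-cr)\frac d{dr}\|T\|(B_r)\ge(1-cr)M(\Gamma_r)$. $\square$

It remains to integrate (6). Inequalities involving derivatives are meant for a.e. $r$, and are integrated by means of Remark 2.1.

***proof of Theorem 1.1.*** *The density.* Dropping $\phi$ from (6) gives $\theta'\ge-2c\theta$. So $e^{2cr}\theta$ is nondecreasing, and $\theta$ has a finite limit $\nu\ge0$ as $r\downarrow0$. By (3) this limit is the density.

Suppose $\nu=0$. For small $r$ we then have $\theta^2+\phi(\theta)=\theta$, and (6) gives $A'\ge\sqrt{\pi A}$. As $A>0$, this integrates to $\sqrt{A(r)}\ge\sqrt\pi\,r/2$, that is $\theta\ge\frac14$, a contradiction. Hence $\nu>0$.

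Since $\theta$ is bounded near $0$, (6) provides a constant $c_1>0$ such that, for small $r$,

$$r\theta'\ge G(\theta)-c_1r,\qquad G(t):=2\Big(\sqrt{t^2+\phi(t)}-t\Big).\tag{8}$$

If $\nu$ were not an integer, then $G(\nu)>0$ and $\theta'\ge G(\nu)/(2r)$ for small $r$. This is impossible, because $\theta$ is bounded and $1/r$ is not integrable at $0$. So $\nu$ is a positive integer.

*The decay.* Fix $\beta$ with $\gamma<\beta<1/\nu$; in particular $\beta<1$. Put $E:=\theta-\nu$. For small $r$ we have $\phi(\theta)=|E|(1-|E|)$, and therefore

$$G(\theta)=\frac{2(1-|E|)}{\sqrt{\theta^2+\phi(\theta)}+\theta}\;|E| .$$

The fraction tends to $1/\nu$ as $r\downarrow0$. On some interval $(0,r_1]$ we thus have $G(\theta)\ge\beta|E|\ge\beta E$, and (8) gives

$$rE'\ge\beta E-c_1r .$$

This says that

$$F(r):=r^{-\beta}E(r)+\frac{c_1}{1-\beta}\,r^{1-\beta}$$

is nondecreasing on $(0,r_1]$. Hence $E(r)\le F(r_1)r^\beta$ on that interval, and by (3)

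$$\frac{M_g(T\llcorner B_r)}{\pi r^2}-\nu\le F(r_1)\,r^\beta+O(r).$$

Since $\gamma<\beta<1$, the right-hand side is at most $Kr^\gamma$ for all sufficiently small $r$. $\square$

## Appendix

The proof of Theorem 1.1 is complete. Here we determine how far its exponent can be raised.

**An example.** For an integer $\nu\ge1$ consider the curve $w\mapsto(w^\nu,w^{\nu+1})$ in $\mathbb C^2$. The part in $B_r$ is the image of $\{|w|^2<s\}$, where $r^2=s^\nu(1+s)$, and has area $\pi(\nu s^\nu+(\nu+1)s^{\nu+1})$. So the mass ratio exceeds $\nu$ by $s/(1+s)\sim r^{2/\nu}$, and (1) can fail for every exponent larger than $2/\nu$. The slices contain only the frequencies $\nu$ and $\nu+1$, so they give equality in (5). The missing factor $2$ is lost in (4), and the coarea formula recovers it.

**Proposition A.1.** *Theorem 1.1 holds with $\gamma=\dfrac2{(1+\varepsilon)\nu}$.*

***proof of Proposition A.1.*** We first check that the errors in (2) are quadratic. Let $(u,\tau)$ be an oriented orthonormal basis of the tangent plane of $T$ at $z$, and put $h:=\langle\omega_0,\vec T\rangle=iu\cdot\tau$. We have $Ju=su+t\tau$ with $t>0$. Also $Ju=iu+O(|z|)$, where $iu$ is a unit vector orthogonal to $u$. Hence $s=O(|z|)$, $t=1+O(|z|)$ and

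$$1-h=\tfrac12|iu-\tau|^2=O(|z|^2).\tag{9}$$

In normal coordinates $g$ is Euclidean up to $O(|z|^2)$, so (3) holds with $O(r^2)$ in place of $O(r)$.

Let $\hat z=z/|z|$, and let $p$ be the length of the projection of $\hat z$ onto the tangent plane of $T$. We use the description of slices given by the coarea formula ([11] §28). For a.e. $r$, at $\|\Gamma_r\|$-a.e. point, $p$ is positive and $\vec T=u\wedge\tau$, where $u$ is the normalized projection of $\hat z$ and $\tau$ orients $\Gamma_r$. Moreover, since $h\ge0$,

$$A'(r)\ge\int\frac hp\,d\|\Gamma_r\|.\tag{10}$$

Put $b:=i\hat z\cdot\tau$, so that $\int b\,d\|\Gamma_r\|=\Gamma_r(\lambda)/r=2\pi r\theta$. Fix $\kappa\in(0,1)$ and $\beta$ with $\gamma<\beta<(1+\kappa)/\nu$. By Young's inequality and (9),

$$\kappa(1-b)=\frac\kappa2|i\hat z-\tau|^2\le\frac12|i\hat z-iu|^2+\frac{\kappa}{2(1-\kappa)}|iu-\tau|^2=1-p+O(r^2).$$

Consequently $h/p\ge h(2-p)\ge1+\kappa(1-b)-c_2r^2$ for some constant $c_2>0$, and (10) yields

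$$\theta+\frac r2\theta'\ge(1+\kappa-c_2r^2)\frac{M(\Gamma_r)}{2\pi r}-\kappa\theta .$$

We now use (7) and the formula for $G(\theta)$ found in Section 3. For small $r$ and some constant $c_3>0$ we obtain

$$rE'\ge(1+\kappa)G(\theta)-c_3r^2\ge\beta E-c_3r^2 .$$

Thus $r^{-\beta}E+\frac{c_3}{2-\beta}r^{2-\beta}$ is nondecreasing near $0$, and the mass ratio is at most $\nu+O(r^\beta)+O(r^2)$. Since $\gamma<\beta<2$, the claim follows. $\square$
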